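\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[titletoc,title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\spm}{\{-1,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Slicing all Large $d$-Faces of an $n$-cube\\ Requires $(1-o(1))\,n/d$ Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parallel hyperplanes placed between Hamming layers slice every $d$-dimensional face of $\spm^n$, and $\lfloor n/d\rfloor$ of them suffice. Can tilted hyperplanes do better? We show that any $m$ hyperplanes, with arbitrary real coefficients, leave unsliced a face of dimension $(n-\widetilde{O}(m^{3/2}))/(m+1)$. So the layers are asymptotically optimal for $d\geq n^{1/3+\varepsilon}$. For $d\geq n^{3/5+\varepsilon}$ they are exactly optimal, unless $n \bmod d$ is small. The case of edges remains open.
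\end{abstract}

\section{Introduction}

A $d$-face of the cube $\spm^n$ is obtained by fixing $n-d$ coordinates. A hyperplane \emph{slices} a face if two vertices of the face lie strictly on opposite sides of it. For $1\leq d\leq n$, let $H(n,d)$ be the least number of hyperplanes that slice all $d$-faces. The vertices of a $d$-face occupy $d+1$ consecutive Hamming layers. Separating layer $sd-1$ from layer $sd$ for each $s=1,\ldots,\lfloor n/d\rfloor$ therefore gives
\begin{equation}\label{eq:layers}
	H(n,d)\leq \lfloor n/d\rfloor .
\end{equation}

The case $d=1$ is the edge slicing problem, where the answer is conjectured to be $\Theta(n)$. Here~\eqref{eq:layers} is not tight: Paterson reached $\lceil 5n/6\rceil$ (see~\cite{Saks}), and Soiffer et al.~\cite{Soiffer} reached $4n/5+O(1)$. The exponent in O'Neil's lower bound $\Omega(n^{1/2})$~\cite{ONeil} was raised to $0.51$ by Yehuda and Yehudayoff~\cite{YY}, to $2/3$ by Klein~\cite{Klein}, and to $13/19$ by Sauermann and Xu~\cite{SX}. Xie~\cite{Xie} raised it to $8/9$ and has announced $1-o(1)$.

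Large unsliced faces are what one needs in order to eliminate a layer of a threshold circuit. For this purpose Zhou and Li~\cite{ZL} extended Klein's method, and showed that $m$ hyperplanes leave unsliced a face of dimension $\widetilde{\Omega}(n/m^{3/2})$. Exact answers are known for a related covering problem in which the normals are restricted to $\spm^n$~\cite{ABCO}. We obtain the optimal dimension, with its constant, for unrestricted normals.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for $n\geq 3$ and $m\geq 1$, any $m$ hyperplanes in $\reals^n$ leave unsliced a face of $\spm^n$ of dimension at least
\[
	\frac{n-C\,m^{3/2}\log(n)^{7/2}}{m+1}.
\]
\end{theorem}

By~\eqref{eq:layers}, no bound larger than $\lfloor n/(m+1)\rfloor$ is possible. This determines $H(n,d)$ for large faces.

\begin{corollary}\label{cor:faces}
Let $n\geq 3$, and put $\mathcal{E}=C(n/d)^{3/2}\log(n)^{7/2}$.
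\begin{enumerate}
	\item If $d=o(n)$ and $d/(n^{1/3}\log(n)^{7/3})\to\infty$, then $H(n,d)=(1+o(1))\,n/d$.
	\item If $\mathcal{E}\leq d$, which holds for $d\geq C^{2/5}n^{3/5}\log(n)^{7/5}$, then $H(n,d)\geq\lfloor n/d\rfloor-1$.
	\item If $\mathcal{E}\leq (n \bmod d)$, then $H(n,d)=\lfloor n/d\rfloor$.
\end{enumerate}
\end{corollary}

Since the constant is sharp, the theorem can be iterated with almost no loss. Suppose an unknown $x\in\spm^n$ is probed in rounds. Each round consists of at most $m$ questions of the form ``is $\ip{v}{x}\geq t$?'', chosen according to the earlier answers. This includes threshold circuits with at most $m$ gates per layer, even if gates may read the inputs and all earlier layers.

\begin{corollary}\label{cor:rounds}
The least number of rounds needed to determine the parity of $x$ is $\log(n)/\log(m+1)+O(1)$, where the additive constant depends on neither $n$ nor $m$.
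\end{corollary}

We do not prove the linear conjecture, and we do not improve the known bounds for edges. For $d=1$, Theorem~\ref{thm:main} only recovers the exponent $2/3$. The conjecture would follow if the error term $\widetilde{O}(m^{3/2})$ could be replaced by $O(m)$.

\subsection{Proof overview}

\paragraph{Setting.} Write the $k$'th hyperplane as $\ip{v_k}{x}=t_k$. A face with free coordinates $S$ and center $z$ misses it exactly when
\[
	|\ip{v_k}{z}-t_k|>\sum_{i\in S}|v_{ki}|.
\]
If $S$ is a well-spread $p$-fraction of the coordinates, the right hand side is about $p\norm{v_k}_1$.

\paragraph{The solid cube.} Ball's plank theorem~\cite{Ball} gives a point of $(1-p)[-1,1]^n$ whose gap from every hyperplane is at least $(1-p)\norm{v_k}_1/m$. This equals $p\norm{v_k}_1$ at $p=1/(m+1)$, which explains the constant. However, the point has to be rounded to the center of a face, and no room is left for rounding errors. These errors can also be much larger than $\norm{v_k}_1/m$, for instance when $v_k$ has a few dominant coefficients.

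\paragraph{Two kinds of push.} Ball's point is a combination $\sum_k\lambda_kx_k$ of `pushes' $x_k$, and its $k$'th gap is at least $\ip{v_k}{x_k}$. His proof gives $\norm{\lambda}_2^2\leq m$, so the point stays in the cube whenever $\sum_kx_{ki}^2\leq 1/m$ for all $i$. The push $\sign(v_k)/m$ produces the sharp gap above. We mix it with a second push, proportional to $v_k$, which produces an additional gap matched to the error in Banaszczyk's rounding theorem~\cite{Ban}. Coordinate $i$ spends a share $\delta_i$ of its range on the second push, and as a result it is left free with frequency $(1-\delta_i)/(m+1)$. Bang's lemma and Banaszczyk's theorem were previously combined by Xie~\cite{Xie} to find unsliced edges.

\paragraph{Choosing the shares.} We need every hyperplane to have enough mass on the shares, while $\sum_i\delta_i$ stays small. We repeatedly scale up an equation that lacks mass, let $\delta_i$ grow exponentially with the load on coordinate $i$, and fix overloaded coordinates. A single potential, of the kind used for packing problems~\cite{GK}, pays both for the shares and for the fixed coordinates. An equation that is scaled too often has coefficients of many different sizes, and a random fixing then makes its hyperplane miss the face. This last observation is due to Yehuda and Yehudayoff~\cite{YY}.

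\paragraph{Organization.} Section~\ref{ssec:regular} passes to a face on which the hyperplanes are regular. Section~\ref{ssec:evasive} states the main proposition and deduces Theorem~\ref{thm:main}. Section~\ref{ssec:tools} states the two known tools, Section~\ref{ssec:glue} proves the proposition, and Section~\ref{ssec:cor} proves the corollaries. The tools are proved in Appendix~\ref{app:standard}. Logarithms are natural unless a base is shown.

\section{Proof}

\subsection{Regular systems of hyperplanes}\label{ssec:regular}

\begin{definition}[Regular system]\label{def:regular}
Equations $\ip{v_k}{x}=t_k$, $k\in K$, in the variables $(x_i)_{i\in N}$ form a \emph{$q$-regular system} with \emph{shares} $\delta\in[0,1]^N$ if
\[
	\sum_{k\in K}v_{ki}^2\leq 1\quad(i\in N),
	\qquad
	\sum_{i\in N}\delta_iv_{ki}^2\geq q\quad(k\in K).
\]
\end{definition}

We say that a hyperplane \emph{misses} a face if it is disjoint from the convex hull of the face.

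\begin{lemma}\label{lem:regular}
Let $n\geq 3$, $1\leq m\leq n$ and $q\geq 1$. Set
\[
	a=\lceil 16\log(n)^2\rceil,\quad h=\lceil\log_2(2m)\rceil,\quad R=ah+1,\quad \Delta=2+2qmR,
\]
and assume $\Delta<n$. Given $m$ hyperplanes in $\reals^n$ whose normals have no zero entries, there are a face $F$ with free coordinates $N$, and a set $K\subseteq[m]$, such that:
\begin{enumerate}
	\item The hyperplanes outside $K$ miss $F$.
	\item After scaling, the equations in $K$ restrict on $F$ to a $q$-regular system whose shares satisfy
	\[
		\sum_{i\in N}(1-\delta_i)\geq n-\Delta .
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=\log(n)>1$. We maintain sets $N$ and $K$ and a scaling of each equation; $v_k$ always denotes the currently scaled normal. Define
\[
	c_i=\sum_{k\in K}v_{ki}^2,\qquad \delta_i=e^{L(c_i-1)},\qquad \Phi=n-|N|+\sum_{i\in N}\delta_i .
\]
Initially $N=[n]$, $K=[m]$, and all coefficients are scaled to have absolute value at most $1/n$. Then $c_i\leq 1/n$ and $\Phi\leq n^{1/n}\leq 2$.

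As long as some $k\in K$ has $\sum_{i\in N}\delta_iv_{ki}^2<q$, choose such a $k$ and perform the following steps.
\begin{itemize}
	\item \emph{Boost} the $k$'th equation, that is, multiply it by
	\[
		\max\Big\{\sqrt{1+1/L},\ \frac{1}{n\max_{i\in N}|v_{ki}|}\Big\}.
	\]
	\item Remove from $N$ all coordinates with $c_i\geq 1$.
	\item If this was the $R$'th boost of the equation, remove $k$ from $K$.
\end{itemize}
There are at most $mR$ boosts. Before each boost, and at the end, every $i\in N$ has $c_i<1$ and hence $\delta_i<1$.

\medskip\noindent\textbf{Bounding the potential.}
Suppose the factor in a boost is $\sqrt{1+1/L}$. In terms of the values before the boost, $\delta_i$ is multiplied by $\exp(v_{ki}^2)\leq 1+2v_{ki}^2$. So $\Phi$ increases by at most $2\sum_{i\in N}\delta_iv_{ki}^2<2q$.

Otherwise, the boosted coefficients on $N$ have absolute value at most $1/n$. Each $\delta_i$ then increases by at most $2L/n^2$, and $\Phi$ increases by at most $2L/n\leq 2q$.

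Removing a coordinate replaces a term $\delta_i\geq 1$ by $1$, and removing an equation lowers each $c_i$. Neither operation increases $\Phi$. Hence $\Phi\leq\Delta<n$ throughout. In particular $N$ never becomes empty, so the boosts are well defined.

When the process stops, the system is $q$-regular and $\sum_{i\in N}(1-\delta_i)=n-\Phi\geq n-\Delta$. This gives the second assertion for every choice of signs outside $N$.

\medskip\noindent\textbf{The removed equations.}
Consider $k\notin K$. Immediately after any of its boosts, the largest absolute value of its coefficients on the current set $N$ lies in $[1/n,\sqrt2]$. For $b=1,\ldots,h$, let $i_b$ be a coordinate attaining this maximum immediately after boost number $(b-1)a+1$.

The next $a$ boosts multiply the equation by at least
\[
	(1+1/L)^{a/2}\geq e^{a/(4L)}\geq n^4\geq 4n^2 .
\]
So immediately after boost number $ba+1$ we have $|v_{ki_b}|\geq 4n$, and $i_b$ must already have left $N$. At that moment the coefficients on $N$ have total absolute value at most $\sqrt2\,n$. Moreover, $N$ still contains $i_{b+1},\ldots,i_h$ and all the coordinates that survive to the end. Thus, for the final set $N$ and in any scaling,
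\begin{equation}\label{eq:separated}
	|v_{ki_b}|>\sum_{b'>b}|v_{ki_{b'}}|+\sum_{i\in N}|v_{ki}|\qquad(1\leq b\leq h).
\end{equation}

Choose the signs outside $N$ uniformly at random, and let $z$ be the center of the resulting face. The hyperplane meets the convex hull of this face only if $|\ip{v_k}{z}-t_k|\leq\sum_{i\in N}|v_{ki}|$. Condition on all signs except those at $i_1,\ldots,i_h$. By~\eqref{eq:separated}, two distinct patterns of these $h$ signs give values of $\ip{v_k}{z}$ that differ by more than $2\sum_{i\in N}|v_{ki}|$. So at most one pattern fails, and the failure probability is at most $2^{-h}\leq 1/(2m)$. A union bound over $k\notin K$ gives the first assertion.
\end{proof}

\subsection{Faces that evade all hyperplanes}\label{ssec:evasive}

From now on let
\begin{equation}\label{eq:params}
	E=15\sqrt{\log(8m+4)},\qquad q=8E\sqrt{m}.
\end{equation}

\begin{proposition}\label{prop:face}
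Suppose at most $m$ hyperplanes in $\reals^N$ form a $q$-regular system with shares $\delta$. Then they all miss some face of $\spm^N$ of dimension at least
\[
	\frac{1}{m+1}\sum_{i\in N}(1-\delta_i)-E .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A single vertex is an unsliced face, so we may assume that the claimed bound is positive. Taking $C\geq 1$, this gives $m\leq n$. With $q$ as in~\eqref{eq:params}, the quantity $\Delta$ of Lemma~\ref{lem:regular} satisfies
\[
	\Delta=O\big(m^{3/2}\log(n)^2\log(2m)^{3/2}\big).
\]
Choose $C$ so that $2\Delta\leq Cm^{3/2}\log(n)^{7/2}$. Then $\Delta<n$.

Perturb the normals so that all their entries are nonzero, while every vertex that was strictly on one side of a hyperplane stays on that side. A face missed by the perturbed hyperplanes is not sliced by the original ones. Apply Lemma~\ref{lem:regular}, and then apply Proposition~\ref{prop:face} inside $F$. All the hyperplanes miss a face of dimension at least
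\[
	\frac{n-\Delta}{m+1}-E\geq\frac{n-2\Delta}{m+1},
\]
where we used $(m+1)E\leq qm\leq\Delta$.
\end{proof}

\subsection{Planks and rounding}\label{ssec:tools}

The first tool is the form of the plank theorem given by Ball's proof~\cite{Ball}. It is important for us that the conclusion bounds the Euclidean norm.

\begin{lemma}[Ball]\label{lem:ball}
Let $A$ be a real $s\times s$ matrix whose diagonal entries equal $1$, and let $b\in\reals^s$. There is $\lambda\in\reals^s$ with $\norm{\lambda}_2^2\leq s$ and $|(A\lambda)_k-b_k|\geq 1$ for all $k$.
\end{lemma}

The second is a standard consequence of Banaszczyk's theorem~\cite{Ban}.

\begin{lemma}\label{lem:round}
Let $u_1,\ldots,u_s\in\reals^M$ have $\norm{u_i}_2\leq 1$, and let $w\in[0,1]^s$. There is $z\in\{0,1\}^s$ with
\[
	\Big\Vert\sum_{i=1}^s(z_i-w_i)u_i\Big\Vert_\infty\leq 5\sqrt{2\log(4M)} .
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:face}}\label{ssec:glue}

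We may assume $K\neq\emptyset$. For $i\in N$ and $k\in K$ define
\[
	p_i=\frac{1-\delta_i}{m+1},\qquad
	x_{ki}=(1-\delta_i)\frac{\sign(v_{ki})}{m}+\delta_i\frac{v_{ki}}{\sqrt m},\qquad
	\widetilde{v}_{ki}=(1-p_i)v_{ki}.
\]

\medskip\noindent\textbf{A point of the solid cube.}
The triangle inequality and the first regularity condition give, for every $i$,
\begin{equation}\label{eq:column}
	\Big(\sum_{k\in K}x_{ki}^2\Big)^{1/2}\leq\frac{1-\delta_i}{\sqrt m}+\frac{\delta_i}{\sqrt m}=\frac1{\sqrt m}.
\end{equation}
Put $g_k=\ip{\widetilde{v}_k}{x_k}$. Since $1-p_i\geq m/(m+1)\geq 1/2$, the second regularity condition gives
\begin{equation}\label{eq:gap}
	g_k\geq\sum_{i\in N}p_i|v_{ki}|+\frac{1}{2\sqrt m}\sum_{i\in N}\delta_iv_{ki}^2
	\geq\sum_{i\in N}p_i|v_{ki}|+4E .
\end{equation}
Apply Lemma~\ref{lem:ball} to $A_{k\ell}=\ip{\widetilde{v}_k}{x_\ell}/g_k$ and $b_k=t_k/g_k$, where $k,\ell\in K$. Let $y=\sum_{\ell\in K}\lambda_\ell x_\ell$. As $\norm{\lambda}_2\leq\sqrt m$, the Cauchy--Schwarz inequality and~\eqref{eq:column} show that $y\in[-1,1]^N$. Moreover,
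\begin{equation}\label{eq:far}
	|\ip{\widetilde{v}_k}{y}-t_k|\geq g_k\qquad(k\in K).
\end{equation}

\medskip\noindent\textbf{Choosing the free coordinates.}
For $i\in N$ consider the vector
\[
	\big((|v_{ki}|)_{k\in K},\ (v_{ki}y_i)_{k\in K},\ 1\big)\in\reals^{2|K|+1},
\]
whose norm is at most $\sqrt3$. Apply Lemma~\ref{lem:round} to these vectors divided by $\sqrt3$, with $w_i=p_i$. Since $5\sqrt6<15$, we obtain a set $S\subseteq N$ such that $|S|\geq\sum_ip_i-E$ and, for all $k\in K$,
\begin{equation}\label{eq:S}
	\sum_{i\in S}|v_{ki}|\leq\sum_{i\in N}p_i|v_{ki}|+E,
	\qquad
	\Big|\sum_{i\in N}p_iv_{ki}y_i-\sum_{i\in S}v_{ki}y_i\Big|\leq E .
\end{equation}

\medskip\noindent\textbf{Fixing the other coordinates.}
Apply Lemma~\ref{lem:round} again, to the vectors $(v_{ki})_{k\in K}$ for $i\in N\setminus S$, with $w_i=(1+y_i)/2$. Since $10\sqrt2<15$, there are signs $z\in\spm^{N\setminus S}$ with
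\begin{equation}\label{eq:z}
	\Big|\sum_{i\in N\setminus S}v_{ki}(z_i-y_i)\Big|\leq E\qquad(k\in K).
\end{equation}

\medskip\noindent\textbf{The face is missed.}
Let $\xi\in[-1,1]^N$ agree with $z$ outside $S$. Then
\[
\begin{aligned}
	\ip{v_k}{\xi}-t_k={}&\big(\ip{\widetilde{v}_k}{y}-t_k\big)
	+\Big(\sum_{i\in N}p_iv_{ki}y_i-\sum_{i\in S}v_{ki}y_i\Big)\\
	&+\sum_{i\in N\setminus S}v_{ki}(z_i-y_i)+\sum_{i\in S}v_{ki}\xi_i .
\end{aligned}
\]
By~\eqref{eq:far}, \eqref{eq:S}, \eqref{eq:z} and then~\eqref{eq:gap},
\[
	|\ip{v_k}{\xi}-t_k|\geq g_k-\sum_{i\in N}p_i|v_{ki}|-3E\geq E>0 .
\]
So every hyperplane misses the face with free coordinates $S$ and fixed signs $z$. Its dimension is at least $\sum_ip_i-E$, as required. \qed

\subsection{Consequences}\label{ssec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
Let $m=H(n,d)$, so $1\leq m\leq n/d$. An optimal family slices every face of dimension at least $d$, since such a face contains a $d$-face. Theorem~\ref{thm:main} therefore gives $(n-\mathcal{E})/(m+1)<d$, that is,
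\[
	m>\frac{n-\mathcal{E}}{d}-1 .
\]
In the first case $\mathcal{E}=o(n)$ and $n/d\to\infty$. In the second case the inequality gives $m>n/d-2$. In the third it gives $m>\lfloor n/d\rfloor-1$. Together with~\eqref{eq:layers}, this proves all three assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rounds}]
An $(m+1)$-ary search finds the Hamming weight of $x$ in $\lceil\log(n+1)/\log(m+1)\rceil$ rounds.

For the lower bound, let $M_0=(m+1)^{C_1}$, where $C_1$ is a large absolute constant. Then $M_0\geq 144$, and $Cm^{3/2}\log(\nu)^{7/2}\leq\sqrt{\nu}$ for all $\nu\geq M_0$. We may assume $n\geq M_0$.

We construct nested faces of dimensions $n_0=n,n_1,\ldots$ such that all answers in the first $s$ rounds are constant on the $s$'th face. On that face the questions of the next round are determined. Lower their thresholds slightly, so that no answer changes and no vertex lies on one of the hyperplanes. If $n_s\geq M_0$, Theorem~\ref{thm:main} gives a subface of dimension
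\[
	n_{s+1}=\Big\lceil\big(1-n_s^{-1/2}\big)\frac{n_s}{m+1}\Big\rceil\leq\frac23\,n_s
\]
on which the new answers are constant too.

Let $r$ be the first index with $n_r<M_0$. By the geometric decay, $\sum_{s<r}n_s^{-1/2}\leq 6/\sqrt{M_0}\leq 1/2$. Hence
\[
	M_0>n_r\geq\frac{n}{2(m+1)^r},
\]
and so $r>\log(n)/\log(m+1)-C_1-1$. Since $n_r\geq 1$, the parity is still undetermined after $r$ rounds.
\end{proof}

\begin{appendices}
\section{Proofs of standard facts}\label{app:standard}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
We follow Ball~\cite{Ball}. Write $\norm{\cdot}_*$ for the sum of the singular values and $\norm{\cdot}_F$ for the Frobenius norm. Among positive diagonal matrices $\Theta=\mathrm{diag}(\theta_k)$ of determinant $1$, choose one that minimizes $\norm{\Theta A}_*$. A minimizer exists because $\norm{\Theta A}_*\geq\max_k\theta_k$.

Take a polar decomposition $\Theta A=PU^{T}$, with $P$ positive semidefinite and $U$ orthogonal. No row of $P$ vanishes, so $P_{kk}>0$. Let $\gamma$ be the geometric mean of the numbers $P_{kk}$, and let $D=\mathrm{diag}(\sqrt{\gamma/P_{kk}})$, which has determinant $1$. By minimality,
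\[
	\tr P\leq\norm{DP}_*\leq\norm{DP^{1/2}}_F\,\norm{P^{1/2}}_F=\sqrt{s\gamma\,\tr P}.
\]
Thus the arithmetic mean of the $P_{kk}$ is at most their geometric mean, and they are all equal. Multiply $\Theta$ and $P$ by a common scalar so that $P_{kk}=1$. Then
\[
	\theta_k^2=(PU^T)_{kk}^2=\ip{P^{1/2}e_k}{P^{1/2}U^Te_k}^2\leq (UPU^T)_{kk},
\]
and summing over $k$ gives $\sum_k\theta_k^2\leq\tr P=s$.

The remaining step is Bang's~\cite{Bang}. Among vectors $\zeta$ with $\zeta_k=\pm\theta_k$, maximize $\ip{P\zeta}{\zeta}-2\ip{\Theta b}{\zeta}$. Reversing the sign of $\zeta_k$ changes this quantity by
\[
	4\theta_k^2-4\zeta_k\big((P\zeta)_k-\theta_kb_k\big),
\]
which cannot be positive. Hence $|(P\zeta)_k-\theta_kb_k|\geq\theta_k$. The vector $\lambda=U\zeta$ satisfies $\Theta A\lambda=P\zeta$ and $\norm{\lambda}_2^2\leq s$, so it has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
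Banaszczyk's theorem~\cite{Ban} states the following. If a convex body in $\reals^M$ has standard Gaussian measure at least $1/2$, then every finite sequence of vectors of norm at most $1/5$ has a signed sum in that body.

By a union bound, the cube $[-\rho,\rho]^M$ with $\rho=\sqrt{2\log(4M)}$ has Gaussian measure at least $1/2$. So every subfamily of the $u_i$ has a signed sum of $\ell_\infty$ norm at most $5\rho$.

We now round digit by digit, as in~\cite{LSV}. Suppose all $w_i$ are multiples of $2^{-T}$, with $T\geq 1$. Take such a signing of the indices at which $w_i$ is an odd multiple of $2^{-T}$, and change these $w_i$ by $\pm2^{-T}$ accordingly. All entries remain in $[0,1]$ and become multiples of $2^{-(T-1)}$, while $\sum_iw_iu_i$ moves by at most $5\rho\,2^{-T}$ in $\ell_\infty$. Repeating this gives a vector in $\{0,1\}^s$ with total error at most $5\rho$. A general $w$ is handled by approximation, since $\{0,1\}^s$ is finite.
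\end{proof}
\end{appendices}

\end{document}
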